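\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}

\title{Bipartite cuts in Ramsey--Tur\'an style for large cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $d_2(K_q)\binom n2$ be, asymptotically, the largest number of edges that have to be removed from an $n$-vertex $K_q$-free graph with sublinear independence number to make it bipartite. We show that the constructions of Balogh, Chen and Lidick\'y are not optimal for any $q\ge13$ with $q\equiv1,2\pmod 4$. In particular, the Tur\'an graph is never extremal when $q\equiv 1\pmod 4$.

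We also prove that $\frac12-\frac{2+o(1)}{q}\le d_2(K_q)\le\frac12-\frac{15/8-o(1)}{q}$. Within a family containing both the old general constructions and ours, we determine the optimum up to $o(q^{-2})$ in all four residue classes. The exact value of $d_2(K_q)$ remains open.
\end{abstract}

\section{Introduction}\label{sec:intro}

How far from bipartite can a graph be if it has no large clique? For triangle-free graphs Erd\H{o}s~\cite{Erdos} conjectured that deleting $n^2/25$ edges always suffices, and Balogh, Clemen and Lidick\'y~\cite{BCL} showed that $n^2/23.5$ edges suffice for large $n$. Sudakov~\cite{Sudakov} proved that among $K_4$-free graphs the Tur\'an graph is the farthest from bipartite, and conjectured the same for all larger cliques. Hu, Lidick\'y, Martins, Norin and Volec~\cite{HLMNV} confirmed this for $K_6$. A balanced version for $K_4$ was proved by Balogh, Buczek, Grzesik and Kuc~\cite{BBGK}.

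Balogh, Chen and Lidick\'y~\cite{BChL} recently moved the question to the Ramsey--Tur\'an setting.

\begin{definition}
Let $D_2^\#(n,H,s)$ be the least $d$ such that every $n$-vertex $H$-free graph with independence number at most $s$ becomes bipartite after deleting at most $d$ edges. Put
\[
d_2(H)=\lim_{\delta\to0}\limsup_{n\to\infty}\frac{D_2^\#(n,H,\delta n)}{\binom n2}.
\]
\end{definition}

They showed that finding $d_2(K_4)$ is equivalent to the triangle-free problem, proved that $d_2(K_5)=1/9$, $d_2(K_6)=1/6$ and $d_2(K_7)=2/9$, and posed the following.

\begin{problem}[\cite{BChL}]\label{prob}
Determine $d_2(K_q)$ for $q\ge8$.
\end{problem}

They also gave a construction for each residue of $q$ modulo $4$, listed in Table~\ref{tab}. Each is a complete multipartite graph, in which one part may be replaced by a Bollob\'as--Erd\H{o}s graph (a \emph{light $K_2$}). Their computer search over joins of small pieces, run for $q\le300$, found nothing better when $q\ge14$.

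It is convenient to write a value as $\frac12-\frac1\rho$, so that a larger $\rho$ is better. The Tur\'an graph with an even number $r$ of parts has $\rho=r$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{c|l|c|c|c}
$q$ & construction in~\cite{BChL} & its value & $\lim\big(\rho-\frac{q-1}2\big)$ & $v_q$\\ \hline
$4k$ & $K_{2k-2}$ + light $K_2$ & $\frac{(k-1)(k+2-2\sqrt2)}{2(k+1-\sqrt2)^2}$ & $4\sqrt2-\frac{11}2$ & $4\sqrt2-\frac{11}2$\\
$4k+1$ & $K_{2k}$ & $\frac{k-1}{2k}$ & $0$ & $\frac1{16}$\\
$4k+2$ & $K_{2k-1}$ + light $K_2$ & $\frac{2k^2-1}{(2k+1)^2}$ & $0$ & $\frac1{24}$\\
$4k+3$ & $K_{2k+1}$ & $\frac{2k^2}{(2k+1)^2}$ & $\frac12$ & $\frac12$
\end{tabular}
\caption{The general constructions of~\cite{BChL}, and the constants $v_q$ of Theorem~\ref{thm:opt}.}\label{tab}
\end{table}

Our first result shows that two of the four rows are wrong for all large $q$.

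\begin{theorem}\label{thm:lower}
For every odd $m\ge5$,
\[
d_2(K_{2m+3})\ge\frac12-\frac{16m^3-9m^2+10m-5}{8m^2(2m^2+m+1)},\qquad
d_2(K_{2m+4})\ge\frac12-\frac{3(8m^3+m^2+2m-3)}{8m^2(m+1)(3m+2)}.
\]
Both bounds are strictly larger than the values in Table~\ref{tab}.
\end{theorem}

For example, $d_2(K_{13})\ge27/80=0.3375$, while the best bound in~\cite{BChL} is $0.3334\ldots$. It was shown in~\cite{BChL} that the Tur\'an graph is beaten for $q=5,9,13$. By Theorem~\ref{thm:lower} it is beaten for every $q\equiv1\pmod4$ with $q\geq 5$. Thus the Ramsey--Tur\'an analogue of Sudakov's conjecture fails for every even number of parts.

The new graphs are not joins. We start with a complete $m$-partite graph and add $j$ further classes. Each new class is cut into $m$ equal pieces, and its $i$th piece has density $1/2$ to the $i$th original part. We call the resulting pattern $T(m,j)$; see Section~\ref{sec:prelim}. Classes that are split in this way already occur in the sporadic examples of~\cite{BChL} for $q=6,9,10$. The new point is that spreading a class over all the parts costs almost nothing, and that it changes the parity of the number of parts.

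For large $q$, a random cut and the Ramsey--Tur\'an theorem~\cite{EHSS} give $d_2(K_q)\le\frac12-\frac{1+o(1)}q$, while Table~\ref{tab} gives $d_2(K_q)\ge\frac12-\frac{2+o(1)}q$. We close most of this gap.

\begin{theorem}\label{thm:upper}
For every $q\ge3$,
\[
d_2(K_q)\le\frac12-\frac{15}{8(q+6\sqrt q)}.
\]
\end{theorem}

In Proposition~\ref{prop:layer} we replace $15/8$ by the optimal constant $2$ for a class of patterns that includes every construction in~\cite{BChL}.

All four constructions of Table~\ref{tab} are blow-ups of some $T(m,j)$, with some classes empty. We solve Problem~\ref{prob} for these blow-ups, with arbitrary class sizes, up to an error of $o(q^{-2})$.

\begin{theorem}\label{thm:opt}
The largest value of a weighting of a template $T(m,j)$ with $2m+j\le q-1$ equals $\frac12-\frac1\rho$, where
\[
\rho=\frac{q-1}2+v_q+o(1)\qquad\text{as }q\to\infty,
\]
and $v_q$ is given in Table~\ref{tab}.
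\end{theorem}

We stress that Theorem~\ref{thm:opt} concerns a restricted family. We have not solved Problem~\ref{prob}, and we have not even determined the coefficient of $1/q$ in $d_2(K_q)$. Our results suggest the following answer.

\begin{conjecture}
As $q\to\infty$, we have $\big(\frac12-d_2(K_q)\big)^{-1}=\frac{q-1}2+v_q+o(1)$.
\end{conjecture}

The paper is organized as follows. In Section~\ref{sec:prelim} we pass to a problem on weighted graphs. Theorems~\ref{thm:lower}, \ref{thm:upper} and~\ref{thm:opt} are proved in Sections~\ref{sec:lower}, \ref{sec:upper} and~\ref{sec:opt}, respectively.

\section{Preliminary}\label{sec:prelim}

\subsection{Definitions and Notation}

A \emph{template} is a finite set $V$ with a symmetric function $W\colon V\times V\to\{0,\frac12,1\}$ that vanishes on the diagonal. A pair is \emph{light} if $W=\frac12$ and \emph{heavy} if $W=1$. A \emph{clique} is a set in which every pair is light or heavy. The \emph{cost} of the template is the maximum of $|S|+|T|$, where $S$ is a clique and $T\subseteq S$ contains only heavy pairs.

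A \emph{weighting} is a function $w\colon V\to\mathbb R_{\ge0}$ with total weight $n=w(V)>0$. Put $M=1-W$, so that $M(u,u)=1$. For $u\in V$, sets $X,Y\subseteq V$ and $x\in[-1,1]^V$, let
\[
d(u,Y)=\sum_{v\in Y}w(v)M(u,v),\qquad M(X,Y)=\sum_{u\in X}w(u)d(u,Y),
\]
\[
M[x]=\sum_{u,v}w(u)w(v)M(u,v)x(u)x(v),\qquad w[x]=\sum_uw(u)x(u),
\]
and define $\Psi(x)=M(V,V)+M[x]-w[x]^2$. Then
\begin{equation}\label{eq:cut}
\frac14\sum_{u,v}w(u)w(v)W(u,v)\big(1+x(u)x(v)\big)=\frac{n^2-\Psi(x)}4.
\end{equation}
For $x\in\{-1,1\}^V$, the left side is the weight of the edges inside the two parts of the corresponding bipartition. It is affine in each $x(u)$. Hence the maximum $\Psi^*$ of $\Psi$ on $[-1,1]^V$ is attained on $\{-1,1\}^V$. The \emph{value} of the weighting is
\[
\frac12-\frac{\Psi^*}{2n^2}=\frac12-\frac1\rho,\qquad\text{where }\rho=\frac{2n^2}{\Psi^*}.
\]

\begin{definition}
The template $T(m,j)$ has vertices $a_i$ and $b_{ic}$, where $i\in[m]$ and $c\in[j]$. Its \emph{rows} are the sets $\{a_i,b_{i1},\dots,b_{ij}\}$. Its \emph{columns} are the $m$ singletons $\{a_i\}$ and the $j$ \emph{shared columns} $\{b_{1c},\dots,b_{mc}\}$. A pair has $W=0$ if it lies in a column, is light if it lies in a row, and is heavy otherwise.
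\end{definition}

\subsection{Graphs and templates}

We use two classical results. The first is the Bollob\'as--Erd\H{o}s construction~\cite{BE}, in the version with several classes from~\cite{BLS}; see~\cite[Section 2]{BChL}.

\begin{theorem}\label{thm:BE}
For all $s$ and $\beta>0$ and all large $N$, there is a graph with classes $X_1,\dots,X_s$ of size $N$ with the following properties. Each class is triangle-free and has independence number at most $\beta N$. The union of any two classes is $K_4$-free. For $i\ne k$, any $A\subseteq X_i$ and $B\subseteq X_k$ are joined by $\frac12|A||B|\pm\beta N^2$ edges.
\end{theorem}

The second is the embedding lemma of Erd\H{o}s, Hajnal, S\'os and Szemer\'edi~\cite{EHSS}.

\begin{theorem}\label{thm:EHSS}
Fix $q$ and $\eta>0$. Let $\varepsilon>0$ be sufficiently small, let $K$ be arbitrary, and let $\delta>0$ be sufficiently small in terms of all these. Let $G$ be a large $K_q$-free graph with $\alpha(G)\le\delta|V(G)|$, partitioned into at most $K$ clusters of almost equal size. Call an $\varepsilon$-regular pair of clusters heavy if its density is at least $\frac12+\eta$, and light if its density is in $[\eta,\frac12+\eta)$. Then the resulting template has cost at most $q-1$.
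\end{theorem}

\begin{lemma}\label{lem:red}
(i) $d_2(K_q)$ is at most the supremum of the values of weighted templates of cost at most $q-1$.\\
(ii) If $2m+j\le q-1$, then $d_2(K_q)$ is at least the value of any weighting of $T(m,j)$.
\end{lemma}

\begin{proof}
(i) Apply the Regularity Lemma and Theorem~\ref{thm:EHSS}, and give the clusters equal weights. A regular pair has density at most $W+\eta$. Hence an optimal bipartition of the template gives a bipartition of $G$ whose number of inner edges, divided by $\binom{|V(G)|}2$, exceeds the value by $O(\eta+\varepsilon)$ at most.

(ii) Scale $w$ so that $n=1$. For each row take its own copy of the graph in Theorem~\ref{thm:BE} with $s=j+1$. Keep $\lfloor w(u)N\rfloor$ vertices of the class of $u$. Join two classes completely if they form a heavy pair. The independence number is $O(\beta N)$.

The classes met by a clique lie in different columns, so there are at most $m+j$ of them. The clique has at most two vertices in a class, and in each row at most one class contains two of its vertices. So it has at most $2m+j\le q-1$ vertices.

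Given a bipartition into a positive and a negative part, let $x(u)$ be the average sign in the class of $u$. By Theorem~\ref{thm:BE} and~\eqref{eq:cut}, the number of inner edges is at least $\frac14(1-\Psi(x))N^2-O(\beta N^2)$. Let $\beta\to0$.
\end{proof}

\subsection{Cuts from partitions}

For a partition $\mathcal P$ of $V$, put
\[
\psi(\mathcal P)=M(V,V)+\sum_{P\in\mathcal P}M(P,P)\qquad\text{and}\qquad\Sigma(\mathcal P)=\sum_{P\in\mathcal P}w(P)^2.
\]

\begin{lemma}\label{lem:bal}
Every partition satisfies $\psi(\mathcal P)\le\Psi^*\big(1+4\sqrt{\Sigma(\mathcal P)}/n\big)$.
\end{lemma}

\begin{proof}
Give the parts independent uniform signs, and let $x$ be the resulting vector. Put $\mu=w[x]/n$. Then $\E M[x]=\sum_PM(P,P)$ and $\E|\mu|\le\sqrt{\Sigma(\mathcal P)}/n$.

The vector $x'=(x-\mu)/(1+|\mu|)$ lies in $[-1,1]^V$, has $w[x']=0$, and differs from $x$ by at most $2|\mu|$ in each coordinate. Hence
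\[
\Psi^*\ge\Psi(x')\ge M(V,V)+M[x]-4|\mu|M(V,V).
\]
Take expectations and use $M(V,V)=\Psi(0)\le\Psi^*$.
\end{proof}

\section{The case when $q\equiv1,2\pmod4$}\label{sec:lower}

In this section $m\ge5$ is odd and $j\in\{2,3\}$. In $T(m,j)$, give each $a_i$ weight $1$ and each $b_{ic}$ weight $y$. Write $z=my$ for the weight of a shared column.

\begin{lemma}\label{lem:exact}
Suppose that $\frac34\le z\le1$ if $j=2$, and that $\frac56\le z\le1$ if $j=3$. Then
\[
\Psi^*=\begin{cases}
2m-1+(5m-3)y+(2m^2+3m-1)y^2&\text{if }j=2,\\[3pt]
2m-1+(7m-5)y+(3m^2+8m-4)y^2&\text{if }j=3.
\end{cases}
\]
\end{lemma}

\begin{proof}
Note that $y\le\frac15$. Let $x\in\{-1,1\}^V$, and put $I=\sum_ix(a_i)$ and $s_c=y\sum_ix(b_{ic})\in[-z,z]$. Since $I$ is odd, after replacing $x$ by $-x$ we may assume that $I\ge1$. We have
\[
M[x]=m+\sum_cs_c^2+\sum_cy\sum_ix(a_i)x(b_{ic})+\sum_{c<c'}y^2\sum_ix(b_{ic})x(b_{ic'}).
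\]
Two sign vectors whose sums differ by $t$ disagree in at least $|t|/2$ places. Therefore
\[
y\sum_ix(a_i)x(b_{ic})\le z-|s_c-yI|,\qquad y^2\sum_ix(b_{ic})x(b_{ic'})\le yz-y|s_c-s_{c'}|.
\]
It follows that
\begin{equation}\label{eq:H}
\Psi(x)\le2m+jz^2+2jz+j(j-1)yz+H,
\end{equation}
where
\[
H=-I^2-2I\sum_cs_c-2\sum_{c<c'}s_cs_{c'}-\sum_c|s_c-yI|-y\sum_{c<c'}|s_c-s_{c'}|.
\]

Consider the cut in which $(m+1)/2$ rows are positive and the rest are negative, except that the whole first shared column is negative. It has $I=1$, $s_1=-z$ and $s_c=y$ for $c\ge2$. It gives equality in~\eqref{eq:H}, with $H$ equal to
\[
H^*=\begin{cases}z-1-3y+yz-y^2&\text{if }j=2,\\ z-1-5y+2yz-4y^2&\text{if }j=3.\end{cases}
\]
Substituting $H^*$ into~\eqref{eq:H} gives the stated formulas. It remains to show that $H\le H^*$ for every cut.

\medskip\noindent\textbf{The case $I\ge3$.}
Using $|s_c-yI|\ge yI-s_c$, we get
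\[
H\le-I^2-jyI-(2I-1)\sum_cs_c-2\sum_{c<c'}s_cs_{c'}.
\]
Since $2I-1\ge5>2(j-1)z$, the right side is largest when every $s_c=-z$. It is then decreasing in $I\geq 3$, so $H\le-9-3jy+5jz-j(j-1)z^2$. Consequently
\[
H^*-H\ge\begin{cases}(8-9z+2z^2)+y(3+z-y)&\text{if }j=2,\\ 2(1-z)(4-3z)+y(4+2z-4y)&\text{if }j=3,\end{cases}
\]
and both expressions are positive.

\medskip\noindent\textbf{The case $I=1$.}
Put $g=1+(j-1)y$, $\tau=z+y$ and $t_c=y-s_c\in[y-z,\tau]$. Order the columns so that $t_1\ge\dots\ge t_j$. Up to a term that does not depend on the $t_c$, the quantity $H$ equals
\[
F=2g\sum_ct_c-\sum_c|t_c|-y\sum_{c<c'}|t_c-t_{c'}|-2\sum_{c<c'}t_ct_{c'}.
\]
The value $H^*$ corresponds to $F=g\tau$, so we must show that $F\le g\tau$.

(1) Suppose that $t_2\le0$. If $t_1\le0$, then $F\le0$. Otherwise
\[
F\le gt_1-(2g+1+y-2t_1)\sum_{c\ge2}|t_c|\le g\tau.
\]

(2) Suppose that $t_j\ge0$. Then
\[
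F=\sum_c\big(1+(j-3+2c)y\big)t_c-2\sum_{c<c'}t_ct_{c'}.
\]
This is affine in $t_1$, so we may assume that $t_1=\tau$ or $t_1=t_2$.

Let $t_1=\tau$. For $j=2$ we have $F-g\tau=(1+y-2z)t_2\le0$. For $j=3$ we have
\[
F-g\tau\le(1+2y-2z)t_2+(1+4y-2z)t_3\le0,
\]
because $t_3\le t_2$, $1+2y<2z$ and $2+6y<4z$.

Let $t_1=t_2=t$. For $j=2$,
\[
F=(2+4y)t-2t^2\le\tfrac12(1+2y)^2<(1+y)(\tfrac34+y)\le g\tau.
\]
For $j=3$ we may assume that $t_3\in\{0,t\}$, and then
\[
F\le\max\big\{\tfrac12(1+3y)^2,\ \tfrac38(1+4y)^2\big\}<(1+2y)(\tfrac56+y)\le g\tau.
\]
In both lines we used $y\le\frac15$.

(3) Suppose that $j=3$ and $t_2\ge0\ge t_3$. Now $F$ is affine in $t_3$, and $t_3=0$ is covered by (2). So let $t_3=y-z$. Then
\[
F=(1+2z)t_1+(1+2y+2z)t_2-2t_1t_2-(3+6y)(z-y).
\]
This increases with $t_1$, and for $t_1=\tau$ it increases with $t_2$. At $t_1=t_2=\tau$ we get
\[
F-g\tau=2(z-2y)(z-y-1)\le0.\qedhere
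\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose
\[
y=\frac{3m-1}{4(m^2-m+1)}\quad\text{if }j=2,\qquad\quad y=\frac{5m-1}{6m^2-5m+7}\quad\text{if }j=3.
\]
In both cases $z=my$ lies in the range required by Lemma~\ref{lem:exact}. With $n=m(1+jy)$, that lemma shows that $\Psi^*/(2n^2)$ equals
\[
\frac{16m^3-9m^2+10m-5}{8m^2(2m^2+m+1)}\qquad\text{and}\qquad\frac{3(8m^3+m^2+2m-3)}{8m^2(m+1)(3m+2)},
\]
respectively. The two bounds now follow from Lemma~\ref{lem:red}(ii).

For $q=2m+3$ and $q=2m+4$, the values in Table~\ref{tab} are $\frac12-\frac1{m+1}$ and $\frac12-\frac{2m+5}{2(m+2)^2}$. Our bounds exceed them by
\[
\frac{m^3+7m^2-5m+5}{8m^2(m+1)(2m^2+m+1)}\qquad\text{and}\qquad\frac{m^4+2m^3+13m^2+12m+36}{8m^2(m+1)(3m+2)(m+2)^2},
\]
respectively, and both are positive.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

Fix a template of cost at most $\kappa=q-1$ and a weighting with $n=1$. We may assume that all weights are positive.

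We partition $V$ by repeatedly removing the non-neighbors of a vertex. This idea goes back to Erd\H{o}s~\cite{Erdos70} and underlies the stability theorem of F\"uredi~\cite{Furedi}. We choose the vertices at random, as in the clustering algorithm of Ailon, Charikar and Newman~\cite{ACN}. The point of the next lemma is that, on average, the chosen vertices record the light pairs exactly.

Let $V_1=V$. As long as $V_i\ne\emptyset$, choose $s_i\in V_i$ with probability proportional to its weight, and put
\[
D_i=\{u\in V_i:W(u,s_i)=0\},\qquad p_i=w(D_i),\qquad V_{i+1}=V_i\setminus D_i.
\]
The sets $D_i$ form a partition $\mathcal D$, and the vertices $s_i$ form a clique $S$. Let $\Gamma$ be the graph on the indices in which $ik$ is an edge if $s_is_k$ is light. Define
\[
Q=2\sum_ip_i^2+\sum_{ik\in E(\Gamma)}p_ip_k.
\]

\begin{lemma}\label{lem:mart}
$\E\psi(\mathcal D)=\E Q$.
\end{lemma}

\begin{proof}
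Write $\E_i$ for the expectation conditioned on $s_1,\dots,s_{i-1}$. Terms that refer to steps after the process has stopped are zero. Let $h\colon V\to\mathbb R$ be determined by $s_1,\dots,s_{i-1}$. Since the relation $W(u,v)=0$ is symmetric,
\begin{equation}\label{eq:sym}
\E_i\big[p_ih(s_i)\big]=\frac1{w(V_i)}\sum_{\substack{u,v\in V_i\\W(u,v)=0}}w(u)w(v)h(u)=\E_i\sum_{u\in D_i}w(u)h(u).
\end{equation}
Summing this over all later steps gives
\begin{equation}\label{eq:tail}
\E_i\sum_{k\ge i}p_kh(s_k)=\sum_{u\in V_i}w(u)h(u).
\end{equation}

We have $\psi(\mathcal D)=2\sum_iM(D_i,V_i)$. Applying~\eqref{eq:sym} with $h=d(\cdot,V_i)$, we obtain
\[
\E M(D_i,V_i)=\E\big[p_i\,d(s_i,V_i)\big]=\E\big[p_i^2+p_i\,d(s_i,V_{i+1})\big].
\]
Applying~\eqref{eq:tail} at step $i+1$ with $h=M(s_i,\cdot)$, we obtain
\[
d(s_i,V_{i+1})=\E_{i+1}\sum_{k>i}p_kM(s_i,s_k).
\]
Finally, for $k>i$ the number $M(s_i,s_k)$ is $\frac12$ if $ik\in E(\Gamma)$, and is $0$ otherwise.
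\end{proof}

\begin{lemma}\label{lem:Q}
Every outcome of the process satisfies $Q\ge\frac{15}{4\kappa}$.
\end{lemma}

\begin{proof}
Give vertex $i$ of $\Gamma$ weight $p_i$. Repeatedly choose a vertex whose closed neighborhood in the remaining graph has the smallest weight, and delete that neighborhood.

Consider a deleted set $C$ with $t$ vertices and weight $R$. At the time of its deletion, the neighbors of each $i\in C$ have weight at least $R-p_i$. Hence the edges deleted with $C$ contribute at least $\frac12\sum_{i\in C}p_i(R-p_i)$ to $Q$. The total contribution of $C$ is therefore at least
\[
\frac32\sum_{i\in C}p_i^2+\frac12R^2\ge\frac{t+3}{2t}R^2\ge\frac{15}4\cdot\frac{R^2}{t+1}.
\]
The last inequality is equivalent to $(2t-3)(t-2)\ge0$, which holds for every integer $t$.

The chosen vertices are independent in $\Gamma$, so they give a set $T\subseteq S$ with only heavy pairs. Summing over the deleted sets, we have $\sum(t+1)=|S|+|T|\le\kappa$ and $\sum R=1$. The Cauchy--Schwarz Inequality completes the proof.
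\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\psi=\E\psi(\mathcal D)$. By Lemmas~\ref{lem:mart} and~\ref{lem:Q}, we have $\psi\ge\frac{15}{4\kappa}$ and $\E\Sigma(\mathcal D)\le\frac12\E Q=\frac\psi2$. Take expectations in Lemma~\ref{lem:bal}. By Jensen's Inequality,
\[
\Psi^*\ge\frac{\psi}{1+\sqrt{8\psi}}\ge\frac{15}{4(\kappa+\sqrt{30\kappa})}\ge\frac{15}{4(q+6\sqrt q)}.
\]
The theorem follows from Lemma~\ref{lem:red}(i).
\end{proof}

We now show that the constant $2$ is correct when the heavy pairs can be colored efficiently. Call a template \emph{$\kappa$-layered} if, for some $a+b\le\kappa$, its cliques have at most $a$ vertices and $V$ splits into $b$ sets that contain no heavy pair. Such a template has cost at most $\kappa$. The template $T(m,j)$ is $(2m+j)$-layered, and every construction for $K_q$ listed in~\cite{BChL} is $(q-1)$-layered.

\begin{proposition}\label{prop:layer}
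Every weighting of a $\kappa$-layered template has $\rho\le\frac\kappa2+4\sqrt\kappa$.
\end{proposition}

\begin{proof}
Let $n=1$, and let $\mathcal P$ be the partition into $b$ sets. Let $M_0$ be the total weight $\sum w(u)w(v)$ of the ordered pairs with $W(u,v)=0$. The Motzkin--Straus theorem~\cite{MS} states that $M_0\ge1/a$.

Inside a part, $2M(u,v)$ is $2$ if $W(u,v)=0$, and is $1$ otherwise. Hence
\begin{equation}\label{eq:layer}
\psi(\mathcal P)\ge M_0+\Sigma(\mathcal P)\ge\frac1a+\frac1b\ge\frac4\kappa.
\end{equation}
Writing $\psi=\psi(\mathcal P)$ and using $\Sigma(\mathcal P)\le\psi$, Lemma~\ref{lem:bal} gives
\[
\Psi^*\ge\frac{\psi}{1+4\sqrt\psi}\ge\frac{4}{\kappa+8\sqrt\kappa}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:opt}}\label{sec:opt}

For $q\equiv0,3\pmod4$, the lower bound is given by the constructions in Table~\ref{tab}. For $q\equiv1,2\pmod4$, the weightings of Section~\ref{sec:lower} have $\rho=m+\frac{17}{16}+o(1)$ and $\rho=m+\frac{37}{24}+o(1)$, as required.

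For the upper bound, we may add shared columns of weight zero, so we assume that $2m+j=\kappa=q-1$. If $m$ is odd, then $j\equiv q-3\pmod4$. It therefore suffices to prove the following lemma.

\begin{lemma}\label{lem:opt}
Let $\kappa=2m+j\to\infty$. Every weighting of $T(m,j)$ satisfies
\[
2\rho-\kappa\le o(1)+\begin{cases}
0&\text{if $m$ is even},\\
1&\text{if $m$ is odd and }j=0,\\
8\sqrt2-11&\text{if $m$ is odd and }j=1,\\
\frac1{4j}&\text{if $m$ is odd and }j\ge2.
\end{cases}
\]
\end{lemma}

\begin{proof}
Take a weighting that maximizes $\rho$, and scale it so that $\Psi^*=2n$. Then $n=\rho$. Any other weighting, with total weight $n'$, has
\[
4n'-\Psi^*\le4n'-2n'^2/\rho\le2\rho.
\]
So our weighting maximizes $4n-\Psi^*$. We may assume that $n\ge\kappa/2$, and Proposition~\ref{prop:layer} gives $n=O(\kappa)$.

Write $w_{ic}=w(b_{ic})$ and $\eta_i=1-w(a_i)$. Let $R_i$ be the weight of row $i$, and let $C_c=1-\delta_c$ be the weight of shared column $c$. Put
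\[
\Delta=\sum_i\eta_i^2+\sum_c\delta_c^2.
\]

\medskip\noindent\textbf{Rough estimates.}
We claim that $d(u,V)\le2$ whenever $w(u)>0$. Lower $w(u)$ by a small $\varepsilon$. Any $x$ for the new weighting can be imitated in the old one by multiplying $x(u)$ by $1-\varepsilon/w(u)$. This preserves $M[x]$ and $w[x]$. Hence $\Psi^*$ drops by at least $2\varepsilon d(u,V)-\varepsilon^2$. By maximality it drops by at most $4\varepsilon$, which proves the claim. In particular, $C_c\le2$ and $R_i\le4$.

Let $\psi$ be the value of $\psi(\mathcal P)$ for the partition into rows. The first inequality in~\eqref{eq:layer} is now an equality, so
\begin{equation}\label{eq:psi}
\psi=\sum_iw(a_i)^2+\sum_cC_c^2+\sum_iR_i^2=4n-\kappa+\Delta+\sum_i(1-R_i)^2.
\end{equation}
Lemma~\ref{lem:bal} gives $\psi\le2n+O(\sqrt\kappa)$, and hence $\Delta+\sum_i(1-R_i)^2=O(\sqrt\kappa)$. By the Cauchy--Schwarz Inequality, each of
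\[
\sum_i|\eta_i|,\qquad\sum_i|1-R_i|,\qquad\sum_c|\delta_c|
\]
is $O(\kappa^{3/4})$. The same bound follows for $\sum_cC_c=\sum_i(R_i-1+\eta_i)$, and then for $j$. So $m=(\frac12+o(1))\kappa$.

\medskip\noindent\textbf{Cuts along the rows.}
Give row $i$ a sign $\sigma_i$. Choose the signs uniformly subject to $\sum_i\sigma_i=0$ if $m$ is even, and $\sum_i\sigma_i=-1$ if $m$ is odd. In the odd case we also allow conditioning on $\sigma_k=1$ for one row $k$. The remaining rows are called \emph{free}.

In all cases $\E\sigma_i=O(1/\kappa)$ for free rows, and $\E\sigma_i\sigma_{i'}=O(1/\kappa)$ for all $i\ne i'$. Moreover, $\E\sigma_i\sigma_{i'}$ takes one common negative value on pairs of free rows. Thus the pairs inside shared columns satisfy
\begin{equation}\label{eq:small}
\sum_c\sum_{i\ne i'}w_{ic}w_{i'c}\,\big|\E\sigma_i\sigma_{i'}\big|=O\Big(\frac1\kappa\sum_cC_c^2\Big)=o(1).
\end{equation}
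Also, any bounded numbers $e_i$ with $\sum_i|e_i|=O(\kappa^{3/4})$ satisfy
\begin{equation}\label{eq:var}
\E\Big(\sum_i\sigma_ie_i\Big)^2\le\sum_ie_i^2+o(1).
\end{equation}

First use no conditioning, and let every vertex take the sign of its row. Then $w[x]=\sum_i\sigma_i-\sum_i\sigma_i(1-R_i)$. By~\eqref{eq:small} and~\eqref{eq:var},
\[
2n\ge\E\Psi(x)\ge\psi-\Big(\sum_i\sigma_i\Big)^2-\sum_i(1-R_i)^2-o(1).
\]
Together with~\eqref{eq:psi}, this proves the first two cases of the lemma.

\medskip\noindent\textbf{Moving one shared column.}
Now let $m$ be odd and $j\ge1$. Fix a shared column $c$ and give all its vertices the sign $+1$. Every other vertex keeps the sign of its row. Put
\[
e_{ic}=1-(R_i-w_{ic})=\eta_i-\sum_{c'\ne c}w_{ic'}.
\]
Then $w[x]=-\delta_c-\sum_i\sigma_ie_{ic}$, and~\eqref{eq:small} gives
\[
\E\Psi(x)=\psi+C_c^2-\sum_iw_{ic}^2-\sum_iw_{ic}(1-e_{ic})(1-\E\sigma_i)-\E\,w[x]^2+o(1).
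\]
We now use $\E\Psi(x)\le2n$, together with~\eqref{eq:psi}, \eqref{eq:var} and the identities $1-R_i=e_{ic}-w_{ic}$ and $C_c-C_c^2+\delta_c^2=\delta_c$. This yields
\[
2n-\kappa\le-\Delta+\delta_c+\sum_iw_{ic}e_{ic}-\sum_i(\E\sigma_i)\big(w_{ic}-(w_{ic}+2\delta_c)e_{ic}\big)+o(1).
\]
The free rows contribute $o(1)$ to the last sum.

Let $\mu_i\ge0$ with $\sum_i\mu_i\le1$. Condition on $\sigma_i=1$ with probability $\mu_i$, and use no conditioning with the remaining probability. Averaging gives
\begin{equation}\label{eq:master}
2n-\kappa\le-\Delta+\delta_c-\sum_i\mu_iw_{ic}+\sum_i\alpha_{ic}e_{ic}+o(1),
\end{equation}
where $\alpha_{ic}=w_{ic}+\mu_i(w_{ic}+2\delta_c)$.

\medskip\noindent\textbf{The case $j=1$.}
Here $e_{i1}=\eta_i$. Write $\delta=\delta_1$, and let $t=w_{k1}$ be the largest weight in the shared column, so that $0\le t\le1-\delta$. Take $\mu_k=\mu:=3-2\sqrt2$, and $\mu_i=0$ for $i\neq k$.

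We have $\alpha\eta-\eta^2\le\alpha^2/4$ and $\sum_{i\ne k}w_{i1}^2\le t(1-\delta-t)$. So~\eqref{eq:master} gives
\[
2n-\kappa\le\delta-\delta^2-\mu t+\tfrac14\big((1+\mu)t+2\mu\delta\big)^2+\tfrac14t(1-\delta-t)+o(1).
\]
The main term is convex in $t$, so it suffices to check the two endpoints. At $t=0$ it equals
\[
\delta-(1-\mu^2)\delta^2<0.26<8\sqrt2-11.
\]
At $t=1-\delta$, using $(1-\mu)^2=4\mu$ and $(1+\mu)^2=8\mu$, it equals
\[
\mu+4\mu\delta-(1-\mu)\delta^2\le\mu+\frac{4\mu^2}{1-\mu}=8\sqrt2-11.
\]

\medskip\noindent\textbf{The case $j\ge2$.}
For column $c$ take $\mu_i=w_{ic}/2$, which is allowed because $C_c\le2$. Since $-1\le\delta_c\le1-w_{ic}$, we have $0\le\alpha_{ic}\le2w_{ic}$. Averaging~\eqref{eq:master} over $c$ gives
\[
2n-\kappa\le\sum_c\Big(\frac{\delta_c}j-\delta_c^2\Big)+\sum_iZ_i+o(1),
\]
where
\[
Z_i=-\eta_i^2+\frac{\eta_i}j\sum_c\alpha_{ic}-\frac1j\sum_{c\ne c'}\alpha_{ic}w_{ic'}-\frac1{2j}\sum_cw_{ic}^2.
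\]
The first sum is at most $j\cdot\frac1{4j^2}=\frac1{4j}$. Finally, $w_{ic}\ge\alpha_{ic}/2\ge0$ implies
\[
Z_i\le\Big(\frac1{4j^2}-\frac1{8j}\Big)\Big(\sum_c\alpha_{ic}\Big)^2\le0.\qedhere
\]
\end{proof}

\section*{AI Declaration}
This paper was written by an AI system. None of the proofs relies on a computer calculation.

\end{document}
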